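\documentclass[english,twoside,a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\begin{document}

\title{\bf Exact thermal spectrum of warm inflation in Horndeski gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We solve the coupled equations for inflaton and radiation perturbations in a class of Horndeski models of warm inflation which includes General Relativity. At leading order in slow roll, the thermal power spectrum is an explicit integral of Heun functions. The formula holds for every dissipation rate, every friction law $\Upsilon\propto T^c$ with $|c|<4$, and every inflaton sound speed different from that of radiation. It gives the growth function which so far has been computed numerically. We derive from it the weak dissipation limit in closed form, and we prove the strong dissipation asymptotics, with exact coefficients, for $c>-1/2$ and for $-5/4<c<-1/2$. Contrary to an earlier claim, a small sound speed amplifies the growing mode.
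\end{abstract}

\tableofcontents

\section{Introduction}

Inflation~\cite{Guth,Sato} is tested mainly through the perturbations it leaves behind. In warm inflation~\cite{Berera} the inflaton feeds a radiation bath through a friction coefficient $\Upsilon$, and these perturbations come from thermal noise. Microscopic models usually give $\Upsilon\propto T^c$, for example with $c=1$~\cite{WLI} or $c=3$~\cite{MWI}. A temperature fluctuation then changes the friction, so that the inflaton and the bath must be evolved together.

The spectrum is known analytically when $c=0$~\cite{HMB,GM,RdS}. For $c\neq0$, Graham and Moss~\cite{GM} discovered a growing mode and estimated it at strong dissipation by matched asymptotic expansions, with one term of the energy transfer left out. Mirbabayi and Gruzinov~\cite{MG} studied the complete leading-order system for $c=3$. They identified its asymptotic modes and computed the Green's function numerically. Analytic approximations at weak dissipation were given in Ref.~\cite{BPP}. In general, the effect of the coupling is described by a growth function obtained from numerical codes~\cite{WarmSPy,WI2easy,SWIM,DSWIM}. As recently remarked in Ref.~\cite{CAS}, no closed-form solution has been known.

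The theory is less developed in Horndeski gravity~\cite{Horn}. Sebastiani, Myrzakul and Myrzakulov~\cite{SMM} considered an inflaton coupled to the Einstein tensor. They took $c=0$, treated weak and strong dissipation separately, and estimated the thermal spectrum by a freeze-out argument. The same estimate was later applied to noncanonical fields~\cite{Zhang}. For the Galileon coupling~\cite{Herrera}, Motaharfar, Massaeli and Sepangi~\cite{MMS} extended the approximation of Ref.~\cite{GM}, and concluded that a low sound speed can remove the growing mode.

Here we solve the coupled problem exactly for all these couplings at once. The key fact is that the response to the noise, once written in position space, vanishes outside the larger of the two sound horizons and obeys a single Heun equation. Our main result is Eq.~(\ref{main}). To our knowledge it is new even in General Relativity (GR). The word ``exact'' refers throughout to the standard linear system (\ref{E1})--(\ref{E3}), which describes an ideal radiation fluid with white thermal noise at leading order in slow roll.

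Section {\bf 2} introduces the model. In Section {\bf 3} the spectrum is expressed through one response function. This function is reconstructed in Section {\bf 4}, where two subsections deal with weak and strong dissipation. Section {\bf 5} gives the spectral index and the tensor-to-scalar ratio, and Section {\bf 6} the conclusions. The estimates needed at strong dissipation are proved in the Appendix.

The reduced Planck mass, the speed of light, $\hbar$ and $k_{\rm B}$ are set to one. The symbol $\Gamma$ always denotes Euler's function.

\section{The model}

With $X=-g^{\mu\nu}\partial_\mu\phi\partial_\nu\phi/2$, we take the action
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac R2+K(X)-V(\phi)-G_3(X)\Box\phi+\alpha G_{\mu\nu}\partial^\mu\phi\partial^\nu\phi+\mathcal L_r+\mathcal L_{int}\right].
\label{action}
\end{equation}
The model of Ref.~\cite{SMM} has $K=X$ and $G_3=0$, and it reduces to GR with a canonical inflaton for $\alpha=0$. Radiation is an ideal fluid with density $\rho_r=\beta T^4$, and the interaction produces a friction coefficient $\Upsilon(\phi,T)>0$.

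In a flat Friedmann-Robertson-Walker space-time with scale factor $a$ and Hubble parameter $H$,
\begin{equation}
\dot J+3HJ+\Upsilon\dot\phi+V_\phi=0\,,\qquad \dot\rho_r+4H\rho_r=\Upsilon\dot\phi^2\,,
\end{equation}
where $J=\dot\phi\,(K_X+3H\dot\phi G_{3X}+6\alpha H^2)$. During potential-driven slow roll one has
\begin{equation}
3H^2\simeq V\,,\qquad 3HJ+\Upsilon\dot\phi\simeq-V_\phi\,,\qquad 4H\rho_r\simeq\Upsilon\dot\phi^2\,.
\label{sr}
\end{equation}
On a fixed de Sitter background with constant $\dot\phi$, the derivative terms of (\ref{action}) give the quadratic Lagrangian $a^3Z[\delta\dot\phi^2-c_s^2(\nabla\delta\phi)^2/a^2]/2$, where (see Refs.~\cite{KYY,MMS})
\begin{align}
Z&=K_X+2XK_{XX}+6H\dot\phi\,(G_{3X}+XG_{3XX})+6\alpha H^2\,,\\
Zc_s^2&=K_X+4H\dot\phi\,G_{3X}+6\alpha H^2\,.
\end{align}
The terms in $\alpha$ follow from $G_{\mu\nu}=-3H^2g_{\mu\nu}$. We require $Z>0$ and $c_s^2>0$. We also assume that each term of $Z$ is much smaller than $H^2/\dot\phi^2$, so that the mixing with the metric is a slow-roll correction.

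It is convenient to define
\begin{equation}
\gamma=\frac{\Upsilon}{ZH}\,,\qquad c=\frac{\partial\ln\Upsilon}{\partial\ln T}\,,\qquad s=3c_s^2\,,\qquad
\Delta=3(4-c)+\gamma(4+c)\,.
\label{par}
\end{equation}
The usual dissipation ratio is $Q=\gamma/3$. We work in the standard stability range $|c|<4$, in which $\Delta>0$ for all $\gamma$.

\section{Cosmological perturbations}

At leading order in slow roll, and in the spatially flat gauge, the background quantities are constant and the metric perturbations drop out, together with $V_{\phi\phi}$ and $\Upsilon_\phi$. The Langevin equation and the energy and momentum balance of radiation are those of Refs.~\cite{BBMR,MG}, with the kinetic operator found above:
\begin{align}
Z\Big(\delta\ddot\phi+3H\delta\dot\phi+\frac{c_s^2k^2}{a^2}\delta\phi\Big)+\Upsilon\delta\dot\phi+\dot\phi\,\delta\Upsilon&=\xi\,,\\
\delta\dot\rho_r+4H\delta\rho_r-\frac{k^2}{a^2}\Psi&=\dot\phi^2\delta\Upsilon+2\Upsilon\dot\phi\,\delta\dot\phi-\kappa\dot\phi\,\xi\,,\label{energy}\\
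\dot\Psi+3H\Psi+\frac{\delta\rho_r}{3}&=-\Upsilon\dot\phi\,\delta\phi\,.
\end{align}
Here $\Psi$ is the momentum potential of the fluid and $\delta\Upsilon=c\Upsilon\,\delta T/T$. The fluctuation-dissipation relation is
\begin{equation}
\langle\xi_{\bf k}(t)\xi_{\bf k'}(t')\rangle=2\Upsilon Ta^{-3}\delta(t-t')(2\pi)^3\delta^3({\bf k}+{\bf k}')\,.
\label{noise}
\end{equation}
For $\kappa=1$ the work done by the noise is taken from the bath. Many numerical fits use $\kappa=0$ instead (see Refs.~\cite{BBMR,Gang}), so we keep $\kappa$ free.

We introduce the variables
\begin{equation}
z=\frac{k}{\sqrt3\,aH}\,,\quad \chi=\frac{H\delta\phi}{\dot\phi}\,,\quad\theta=\frac{\delta T}{T}\,,\quad v=-\frac{3H\Psi}{4\rho_r}\,,\quad\hat\xi=\frac{\xi}{ZH\dot\phi}\,,
\end{equation}
and the operators $\vartheta=z\,d/dz$ and $D=d/d\ln a=-\vartheta$. Using (\ref{sr}), we find
\begin{align}
D^2\chi+(3+\gamma)D\chi+sz^2\chi+\gamma c\,\theta&=\hat\xi\,,\label{E1}\\
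(D+4-c)\theta+z^2v-2D\chi&=-\kappa\hat\xi/\gamma\,,\label{E2}\\
(D+3)v-\theta-3\chi&=0\,.\label{E3}
\end{align}

At $z=0$ the pair $(D\chi,\theta)$ evolves with a matrix of trace $-(7+\gamma-c)<0$ and determinant $\Delta>0$. Hence the only mode which does not decay is the constant one, with $v=\chi$ and $\theta=0$. The terms in $z^2$ and the variance of the noise, which scales as $z^3$, are integrable in $\ln a$ at late times. Every solution therefore tends to this mode in mean square. The limit $\chi_\infty$ is, up to a sign, the curvature perturbation $\mathcal R$.

To compute $\chi_\infty$, let $(f,b,e)$ solve the adjoint system
\begin{align}
\left[\vartheta(\vartheta+3+\gamma)+sz^2\right]f+\gamma c\,(2\vartheta b+3e)&=0\,,\label{A1}\\
(\vartheta+4-c)b-e&=f\,,\label{A2}\\
(\vartheta+3)e+z^2b&=0\,.\label{A3}
\end{align}
Direct differentiation with (\ref{E1})--(\ref{E3}) gives
\begin{equation}
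D\Big\{fD\chi+\big[(\vartheta+3+\gamma)f+2\gamma cb\big]\chi-\gamma c\,(b\theta+ev)\Big\}=g\,\hat\xi\,,\qquad g\equiv f+\kappa cb\,.
\label{inv}
\end{equation}
We look for a solution in even powers of $z$, writing $b=\sum_{j\geq0}b_jz^{2j}$ and similarly for $f$, $e$ and $g$. With $b_{-1}=0$, Eqs.~(\ref{A2}) and (\ref{A3}) give
\begin{equation}
e_j=-\frac{b_{j-1}}{2j+3}\,,\qquad f_j=(2j+4-c)b_j+\frac{b_{j-1}}{2j+3}\,.
\label{fj}
\end{equation}
Equation (\ref{A1}) then becomes, for $j\geq1$,
\begin{equation}
2j\Delta_j\,b_j=-\left[2j+\gamma\,\frac{2j-3c}{2j+3}+s(2j+2-c)\right]b_{j-1}-\frac{s\,b_{j-2}}{2j+1}\,,
\label{rec}
\end{equation}
where $\Delta_j=(2j+3)(2j+4-c)+\gamma(2j+4+c)\geq2j(2j+\gamma)$. Thus an even solution is uniquely determined by $b_0$, and we choose $b_0=1$. By induction, $|b_j|\leq C^j/(j!)^2$ with $C$ independent of $\gamma$, so the solution is entire.

The braces in (\ref{inv}) tend to $\Delta\chi_\infty$ as $z\to0$. The part of $\chi_\infty$ generated by the noise is therefore $\Delta^{-1}\int g\,\hat\xi\,d\ln a$. From (\ref{noise}) and (\ref{sr}), its power spectrum is
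\begin{equation}
\mathcal P_{\mathcal R}=\frac{H^2\Upsilon T}{\pi^2Z^2\dot\phi^2}\,F=\frac{\gamma^2F}{4\pi^2\beta}\left(\frac HT\right)^3,\qquad
F=\frac{3\sqrt3}{\Delta^2}\int_0^\infty z^2g(z)^2\,dz\,.
\label{P}
\end{equation}
For $c=3$ and $c_s=\kappa=1$, $F$ is the function $F_2$ computed numerically in Ref.~\cite{MG}. The ratio $F/F|_{c=0}$ is the growth function of the thermal spectrum. Vacuum fluctuations give a separate contribution, which matters when $\gamma T\lesssim H$~\cite{RdS,MG} and is not studied here.

\section{Reconstruction of the response function}

The adjoint system is of fourth order, with an irregular singularity at infinity. We will show that it becomes a Fuchsian equation of second order in position space. Position-space Green's functions were used for the acoustic oscillations of the later Universe in Ref.~\cite{BB}. We assume $s\neq1$, so that the two sound horizons are distinct.

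For a function $U(x)$ of compact support in $[0,\infty)$, define the radial Fourier transform
\begin{equation}
\mathcal S[U](z)=\int_0^\infty r^2\,U(r^2)\,\frac{\sin zr}{zr}\,dr\,,\qquad x=r^2\,.
\end{equation}
It is even and entire in $z$. The sound horizon of radiation lies at $x=1$, and that of the inflaton at $x=s$. Let a prime denote $d/dx$. If $U$ is absolutely continuous, integration by parts gives
\begin{equation}
\mathcal S[2xU']=-(\vartheta+3)\mathcal S[U]\,,\qquad \vartheta\,\mathcal S[2U']=z^2\mathcal S[U]\,.
\label{rules}
\end{equation}

Suppose that $A,B,\Omega$ are absolutely continuous, have compact support, and satisfy
\begin{align}
2(x-s)A'&=\gamma\,(A+2cB-3c\,\Omega)\,,\label{R1}\\
2(x-1)B'&=-A+(1-c)B-3\Omega\,,\label{R2}\\
x\,\Omega'&=-B'\,.\label{R3}
\end{align}
Then $f=\mathcal S[A]$, $b=\mathcal S[B]$ and $e=-\vartheta\mathcal S[\Omega]$ solve the adjoint system. Indeed, (\ref{R3}) gives $\mathcal S[2B']=(\vartheta+3)\mathcal S[\Omega]$, and applying $\vartheta$ we obtain (\ref{A3}). The same relation turns the transform of (\ref{R2}) into (\ref{A2}). Finally, $\vartheta\mathcal S$ applied to (\ref{R1}) gives (\ref{A1}).

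The system (\ref{R1})--(\ref{R3}) has a constant solution, and this allows us to lower its order. Put
\begin{equation}
A=-\int_x^\infty p\,d\bar x\,,\qquad B=\int_x^\infty \bar x\,y\,d\bar x\,,\qquad \Omega=-\int_x^\infty y\,d\bar x\,,
\label{ABO}
\end{equation}
with $p$ and $y$ integrable and of compact support. Equation (\ref{R3}) holds identically. Equations (\ref{R1}) and (\ref{R2}) hold if $(x-s)p$ and $x(x-1)y$ are absolutely continuous on $[0,\infty)$ and
\begin{equation}
[2(x-s)p]'=\gamma\,[\,p-c(2x+3)y\,]\,,\qquad [2x(x-1)y]'=p+[(1-c)x+3]\,y\,.
\label{py}
\end{equation}
The second of these equations says that
\begin{equation}
p=2x(x-1)y'+[(3+c)x-5]\,y\,.
\label{p}
\end{equation}
Substituting into the first, we arrive at Heun's equation,
\begin{equation}
y''+\left(\frac{7/2}{x}+\frac{c/2}{x-1}+\frac{1-\gamma/2}{x-s}\right)y'+\frac{\mu_+\mu_-\,x-q}{x(x-1)(x-s)}\,y=0\,,
\label{heun}
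\end{equation}
with parameters
\begin{equation}
\mu_++\mu_-=\frac{7+c-\gamma}{2}\,,\quad \mu_+\mu_-=3+c-\frac{(3-c)\gamma}{4}\,,\quad q=\frac{2(3+c)s+10-(5+3c)\gamma}{4}\,.
\end{equation}

We must now impose absolute continuity at the two horizons. The Frobenius exponents are $0$ and $1-c/2$ at $x=1$, and $0$ and $\gamma/2$ at $x=s$. Since $c<4$ and $\gamma>0$, near either horizon $x_*$ every solution obeys
\begin{equation}
|y|+|p|=O\big(|x-x_*|^{\delta-1}\big)\quad\text{for some }\delta>0\,.
\label{local}
\end{equation}
This remains true when logarithms occur. The right-hand sides of (\ref{py}) are therefore integrable, and the two brackets on the left have one-sided limits. Moreover, $(x-1)y\to0$ at $x=1$ and $(x-s)p\to0$ at $x=s$. Only two conditions remain: \emph{$p$ must be continuous at $x=1$, and $y$ must be continuous at $x=s$.}

Let $x_-=\min(1,s)$ and $x_+=\max(1,s)$. On $(0,x_-)$ we take the solution which is regular and equal to one at the origin,
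\begin{equation}
y_0=H\!\ell\left(s,q;\mu_+,\mu_-,\tfrac72,\tfrac c2;x\right),
\end{equation}
in the notation of Ref.~\cite[\S31.3]{DLMF}. On $(x_-,x_+)$ we take the Frobenius solution at the outer horizon,
\begin{equation}
y_1=(s-x)^{\gamma/2}\,[1+O(s-x)]\quad(s>1)\,,\qquad y_1=(1-x)^{1-c/2}\,[1+O(1-x)]\quad(s<1)\,.
\end{equation}
Each power series converges on the whole of its interval. Let $p_0$ and $p_1$ be the corresponding functions (\ref{p}).

For $s>1$, $y_1$ vanishes at $x=s$. For $s<1$, the leading terms in (\ref{p}) cancel and $p_1=O((1-x)^{2-c/2})$ vanishes at $x=1$. In both cases the solution can be continued by zero beyond $x_+$. The condition at $x_-$ is met by
\begin{equation}
y=\begin{cases}k_1\,y_0(x)\,,&0<x<x_-\,,\\ k_0\,y_1(x)\,,&x_-<x<x_+\,,\\ 0\,,&x>x_+\,,\end{cases}
\qquad
k_i=\begin{cases}p_i(1)\,,&s>1\,,\\ y_i(s)\,,&s<1\,,\end{cases}
\label{y}
\end{equation}
where the $k_i$ are one-sided limits.

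This function is not identically zero. If both $k_i$ vanished, $y_0$ and $y_1$, each extended by zero, would be separately admissible. Since the map $y\mapsto\mathcal S[B]$ is injective, we would obtain two independent even solutions of the adjoint system, contradicting (\ref{rec}). By the same recurrence, a nonzero even solution has $b(0)\neq0$. Hence
\begin{equation}
\mathcal S[B](0)=\frac13\int_0^{x_+}x^{5/2}\,y\,dx\neq0\,.
\end{equation}

The response function is thus $g=\mathcal S[W]/\mathcal S[B](0)$, where $W=A+\kappa cB$. By (\ref{R2}),
\begin{equation}
W(x)=2x(x-1)\,y(x)+\int_x^{x_+}\big[3+(1-c+\kappa c)\,\bar x\big]\,y(\bar x)\,d\bar x\,.
\label{W}
\end{equation}
This function is continuous, and $z\,\mathcal S[W]$ is the sine transform of $rW(r^2)$. Plancherel's theorem gives $\int z^2\mathcal S[W]^2dz=(\pi/4)\int\sqrt x\,W^2dx$. We have proved that, \emph{for all $\gamma>0$, $|c|<4$ and $c_s^2\neq1/3$, the thermal spectrum is finite and is given by (\ref{P}) with}
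\begin{equation}
\boxed{\;F=\frac{27\sqrt3\,\pi}{4\,[\,3(4-c)+\gamma(4+c)\,]^2}\;
\frac{\displaystyle\int_0^{x_+}\sqrt x\;W(x)^2\,dx}{\displaystyle\left(\int_0^{x_+}x^{5/2}\,y(x)\,dx\right)^{2}}\;}
\label{main}
\end{equation}
\emph{where $y$ is the Heun function (\ref{y}) and $W$ is defined in (\ref{W}).}

The compact support also yields a formula free of special functions. The Taylor coefficients $g_j=f_j+\kappa cb_j$ are moments of $W$,
\begin{equation}
g_j=\frac{(-1)^j}{(2j+1)!\;\mathcal S[B](0)}\int_0^{\sqrt{x_+}}r^{2j+2}\,W(r^2)\,dr\,.
\end{equation}
We expand $rW(r^2)$ in the odd Legendre polynomials $P_{2l+1}(r/\sqrt{x_+})$. The coefficient of the power $2j+1$ in $P_{2l+1}$ is $(-1)^{l-j}(2l+2j+1)!!/[2^{l-j}(l-j)!\,(2j+1)!]$, and Parseval's identity gives
\begin{equation}
F=\frac{3\sqrt3\,\pi}{2\Delta^2x_+^{3/2}}\sum_{l=0}^\infty(4l+3)\left[\sum_{j=0}^l\frac{(2l+2j+1)!!}{2^{l-j}(l-j)!}\,\frac{g_j}{x_+^{\,j}}\right]^2.
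\label{series}
\end{equation}
By (\ref{fj}) and (\ref{rec}), each term is a rational function of $\gamma$ and $c$. The partial sums are lower bounds which increase to $F$. For example, when $c=3$, $c_s=\kappa=1$ and $\gamma=3/2$, the terms with $l\leq6$ add up to about $5.7$. The numerical value of the full function reported in Ref.~\cite{MG} is $5.8$.

As a second check, for $c=0$ Eq.~(\ref{R1}) gives $W=A\propto(s-x)^{\gamma/2}$ on $(0,s)$, with $g(0)/\Delta=1/(3+\gamma)$. In terms of Euler's Beta function,
\begin{equation}
F|_{c=0}=\frac{\pi}{c_s^3(3+\gamma)^2}\,\frac{{\rm B}(3/2,1+\gamma)}{{\rm B}(3/2,1+\gamma/2)^2}\,.
\label{c0}
\end{equation}
This tends to $\pi/(6c_s^3)$ at small $\gamma$ and behaves as $\sqrt{\pi/\gamma}/(4c_s^3)$ at large $\gamma$. For $c_s=1$ these are the known limits of the uncoupled problem~\cite{HMB,RdS}.

\subsection{Weak dissipation regime}

Let $s>1$, as in GR and in the model of Ref.~\cite{SMM}. The functions $y_0$ and $(s-x)^{-\gamma/2}y_1$ depend continuously on $\gamma$ down to $\gamma=0$. The exponents at $x=1$ do not depend on $\gamma$, so the bound (\ref{local}) is uniform there and the $k_i$ are continuous. Since $y$ is also uniformly bounded near $x=s$, we may pass to the limit in (\ref{W}) and (\ref{main}) by dominated convergence.

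At $\gamma=0$, Eq.~(\ref{py}) makes $(x-s)p_i$ constant. From $p_0(0)=-5$ we get $k_0\neq0$. Since $p_1$ is now regular at $x=s$, we get $p_1=0$ and $k_1=0$. Thus $y=0$ for $x<1$, while (\ref{p}) gives, up to normalization,
\begin{equation}
y=x^{-5/2}(x-1)^{\tau-1}\,,\qquad 1<x<s\,,\qquad \tau=2-\frac c2\,.
\end{equation}
The function $W-\kappa cB$ is constant on $(0,s)$, and its value $2s^{-3/2}(s-1)^\tau$ is read from (\ref{W}) as $x\to s$. Integrations by parts give
\begin{equation}
\int_0^s\!\sqrt x\,B\,dx=\frac23\int_1^s\! x^{5/2}y\,dx=\frac{2(s-1)^\tau}{3\tau}\,,\qquad
\int_0^s\!\sqrt x\,B^2dx=\frac{4}{3\tau}\int_1^s\frac{(x-1)^{3-c}}{x^{3/2}}\,dx\,.
\end{equation}
Inserting these expressions in (\ref{main}), we obtain
\begin{equation}
\lim_{\gamma\to0}F=\frac{\pi}{6c_s^3}\left(1+\frac{2\kappa c}{4-c}\right)+\frac{\sqrt3\,\pi\,\kappa^2c^2}{2(4-c)(s-1)^{4-c}}\int_1^s\frac{(x-1)^{3-c}}{x^{3/2}}\,dx\,.
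\label{weak}
\end{equation}
In particular, for $c_s=\kappa=1$,
\begin{equation}
\lim_{\gamma\to0}F=\frac{\pi}{9}\left(1+\sqrt3\right)\quad(c=1)\,,\qquad
\lim_{\gamma\to0}F=\frac{\pi}{6}\left(27\sqrt3-20\right)\quad(c=3)\,.
\end{equation}
The second number is $14.01$, within one per cent of the numerical estimate $13.9$ of Ref.~\cite{MG}.

For $\kappa=0$ the growth function tends to one, whatever the value of $c$. For $\kappa=1$ and cubic friction it tends to $27\sqrt3-20\simeq26.8$. This fixes exactly the enhancement due to the noise in the radiation equation, which had been seen numerically~\cite{BBMR,MG}.

\subsection{Strong dissipation regime}

For $\gamma\to\infty$ the recurrence (\ref{rec}) reduces to
\begin{equation}
2j(2j+3)(2j+4+c)\,b_j=-(2j-3c)\,b_{j-1}\,.
\end{equation}
Our bound on $b_j$ is uniform in $\gamma$. Therefore, on bounded intervals of $z$, we have the following uniform limits, which also hold for the derivatives:
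\begin{equation}
f\to\left(4-c+\tfrac53\vartheta\right)\Phi\,,\qquad cb\to\left(c-\tfrac13\vartheta\right)\Phi\,,\qquad
\Phi={}_1F_2\left(-\frac{3c}{2};\frac52,3+\frac c2;-\frac{z^2}{4}\right).
\label{lim}
\end{equation}
The standard expansion at large $z$~\cite[\S16.11]{DLMF} reads
\begin{equation}
\Phi=Mz^{3c}\left[1+O(z^{-2})\right]+O(z^{-5-2c})\,,\qquad
M=\frac{\Gamma(5/2)\,\Gamma(3+c/2)}{2^{3c}\,\Gamma(5/2+3c/2)\,\Gamma(3+2c)}\,.
\label{M}
\end{equation}
To follow the solution up to $z\sim\sqrt\gamma$, we set
\begin{equation}
w=\frac{sz^2}{\gamma}\,,\qquad u=\frac{(\vartheta+3+\gamma)f}{\gamma}+5cb\,.
\label{u}
\end{equation}
At fixed $z$ we have $u\to4(1+c)\Phi$, and (\ref{A1}) with (\ref{A2}) gives the exact equation
\begin{equation}
\vartheta u=(3c-w)f-3c(4-c)\,b\,.
\label{ueq}
\end{equation}

Consider first $c>-1/2$. We prove in the Appendix that, at fixed $w>0$,
\begin{equation}
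z^{-3c}g\to4(1+c)M\,{\rm e}^{-w/2}\,,
\label{outer}
\end{equation}
and that this limit may be inserted in the integral (\ref{P}). The Gaussian integration, with $\Delta\sim(4+c)\gamma$, gives
\begin{equation}
F\sim\frac{\Gamma(3c+3/2)}{2c_s^3\sqrt\gamma}\left[\frac{\Gamma(5/2)\,\Gamma(2+c/2)}{\Gamma(5/2+3c/2)\,\Gamma(2+2c)}\right]^2\left(\frac{\gamma}{12c_s^2}\right)^{3c},\qquad-\frac12<c<4\,.
\label{strong}
\end{equation}
Here $\sim$ means that the ratio of the two sides tends to one, at fixed $c$ and $c_s$. The result does not depend on $\kappa$. For $c=3$ the asymptotic regime is known to set in only at very large $\gamma$~\cite{MG}, and at moderate dissipation one should use (\ref{main}) or (\ref{series}).

The exponent $3c$ is the one found by Graham and Moss, but the coefficient is different, because their energy equation lacks the term $2\Upsilon\dot\phi\,\delta\dot\phi$ of (\ref{energy}). If their Eq.~(59) is continued to late times, by sending the argument of its Meijer function to zero, it exceeds our growth function by the factor
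\begin{equation}
\left[\frac{\Gamma(2-c/2)\,\Gamma(2+2c)}{\Gamma(2+c/2)\,\Gamma(2+c)}\right]^2.
\end{equation}
This equals $4$ for $c=1$ and $112^2$ for $c=3$.

Equations (\ref{c0}) and (\ref{strong}) also show that the growth function scales as $(\gamma/c_s^2)^{3c}$. For $c>0$, a lower sound speed thus \emph{increases} the growth. The opposite conclusion of Ref.~\cite{MMS} comes from evaluating the fluctuation at $c_sk=aH$, that is, at $z=1/\sqrt s$. For small $c_s$ the mode is then still inside the sound horizon of radiation, and it has not finished growing.

Consider next $-5/4<c<-1/2$. In this range we prove in the Appendix that (\ref{lim}) may be inserted directly in (\ref{P}), so that
\begin{equation}
\gamma^2F\to\frac{3\sqrt3}{(4+c)^2}\int_0^\infty z^2\left[\Big(4-c+\kappa c+\frac{5-\kappa}{3}\,\vartheta\Big)\Phi\right]^2dz\,,\qquad-\frac54<c<-\frac12\,.
\label{plateau}
\end{equation}
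The power of $\gamma$ no longer depends on $c$, and the sound speed drops out. The law $\gamma^{3c}$ for the growth function therefore ends at $c=-1/2$, and not at $c=-3/4$ as proposed in Ref.~\cite{GM}.

For $c=-1$ the square bracket is $3(5-\kappa)j_1(z)/z$, where $j_1$ is the spherical Bessel function. Since $\int_0^\infty j_1^2\,dz=\pi/6$, we find
\begin{equation}
\gamma^2F\to\frac{\sqrt3\,\pi}{2}(5-\kappa)^2\,,\qquad
\mathcal P_{\mathcal R}\sim\frac{\sqrt3\,(5-\kappa)^2}{8\pi\beta}\left(\frac HT\right)^3.
\end{equation}
This accounts for the inverse-square dependence on the dissipation rate used to fit the simulations of Ref.~\cite{GM}.

\section{Spectral index and tensor-to-scalar ratio}

We now apply these results to the model of Ref.~\cite{SMM}, for which $Z=1+6\alpha H^2$ and $c_s=1$. We keep its power-law potential and allow the friction to depend on temperature:
\begin{equation}
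V=\frac{\lambda(-\phi)^n}{n}\,,\qquad\Upsilon\propto(-\phi)^{m/2}\,T^c\,,\qquad\omega\equiv\frac{6\alpha H^2}{1+6\alpha H^2}\,.
\end{equation}
The slow-roll equations (\ref{sr}) give
\begin{equation}
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{Z(3+\gamma)\dot\phi^2}{6H^2}\,,\qquad 4\beta T^4=\frac{\gamma\,V_\phi^2}{ZH^2(3+\gamma)^2}\,.
\label{eps}
\end{equation}
For any quantity $O$, write $\ell_O=d\ln O/d\ln(-\phi)$. Then $\ell_H=n/2$ and $\ell_Z=n\omega$, while (\ref{par}) and (\ref{eps}) imply
\begin{equation}
\ell_\gamma=\frac{m-n}{2}-n\omega+c\,\ell_T\,,\qquad 4\ell_T=\frac{3-\gamma}{3+\gamma}\,\ell_\gamma+n-2-n\omega\,.
\end{equation}
It follows that
\begin{equation}
\ell_\gamma=\frac{(3+\gamma)\,\Sigma}{\Delta}\,,\qquad\Sigma=2(m-n)-4n\omega+c\,(n-2-n\omega)\,.
\end{equation}
We differentiate (\ref{P}), using $d\ln(-\phi)/d\ln k\simeq-2\epsilon/n$. At first order in slow roll, and whenever thermal fluctuations dominate,
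\begin{equation}
n_s-1=-\frac{2\epsilon}{n}\left\{\frac34(n+2+n\omega)+\frac{\Sigma}{\Delta}\left[\Big(2+\frac{\partial\ln F}{\partial\ln\gamma}\Big)(3+\gamma)-\frac34(3-\gamma)\right]\right\}.
\label{ns}
\end{equation}
With the vacuum tensor spectrum $\mathcal P_{\mathcal T}\simeq2H^2/\pi^2$, the tensor-to-scalar ratio is
\begin{equation}
\frac{\mathcal P_{\mathcal T}}{\mathcal P_{\mathcal R}}=\frac{12\,\epsilon}{\gamma(3+\gamma)F}\,\frac HT\,.
\end{equation}
Together with (\ref{main}), these formulae cover weak, intermediate and strong dissipation.

They change the earlier predictions even for $c=0$. At large $\gamma$, Eqs.~(\ref{P}) and (\ref{c0}) give
\begin{equation}
\mathcal P_{\mathcal R}\simeq\frac{H^3T\sqrt\gamma}{4\pi^{3/2}Z\dot\phi^2}\,,
\end{equation}
which is $\sqrt\pi/(2Z)$ times the spectrum of Ref.~\cite{SMM}. The factor $1/Z$ arises because the freeze-out estimate used there applies to the canonically normalized fluctuation $\sqrt Z\,\delta\phi$.

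Since $Z$ varies with time, the tilt changes too. Let $N$ be the number of $e$-folds before the end of inflation. In this regime $\epsilon\simeq n/[(4+m-n)N]$~\cite{SMM}, and (\ref{ns}) becomes
\begin{equation}
n_s-1\simeq-\frac{12+9m-3n-12n\omega}{4(4+m-n)N}\,.
\end{equation}
The spectrum of Ref.~\cite{SMM} gives $4n\omega$ in place of $12n\omega$. For $\omega\simeq1$, the requirement $n_s-1=-2/N$ adopted there leads to $m=20+7n$ instead of $m=20-n$.

\section{Conclusions}

We have solved the leading-order equations for the coupled inflaton and radiation perturbations of warm inflation, in a Horndeski class with noncanonical, Galileon and Einstein-tensor couplings. The thermal spectrum is the integral (\ref{main}) of Heun functions, or equivalently the explicit series (\ref{series}). The Horndeski couplings enter only through $Z$ and $c_s$, so the same formula supplies the growth function of warm inflation in GR.

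At weak dissipation the result takes the closed form (\ref{weak}). At strong dissipation, Eqs.~(\ref{strong}) and (\ref{plateau}) correct the coefficient of the growing mode, its dependence on the sound speed, and the range of $c$ in which it dominates.

Some cases remain open. We left out the degenerate value $c_s^2=1/3$, and we evaluated the weak limit only for $c_s^2>1/3$. For $c=-1/2$ and $c\leq-5/4$ the exact formula holds, but we have not derived its behaviour at large $\gamma$. Shear viscosity, which damps the growing mode~\cite{visc}, memory in the noise, and departures from slow roll all modify the system (\ref{E1})--(\ref{E3}) and require separate treatment. For the codes which include such effects, our solution provides an exact limiting case.

\appendix

\section{Estimates for strong dissipation}

Here we justify the limits taken in Section {\bf 4.2}. Let $-5/4<c<4$ and $h=4-c$. In this Appendix a dot stands for $\vartheta$, so that $\dot w=2w$. We take $\gamma$ sufficiently large, and all constants are independent of $\gamma$ and $z$. Eliminating $e$ from (\ref{A1})--(\ref{A3}), we have
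\begin{align}
\ddot f+(3+\gamma)\dot f+\gamma(w-3c)f&=-\gamma c\,(5\dot b+3hb)\,,\label{S1}\\
\ddot b+(3+h)\dot b+(z^2+3h)\,b&=\dot f+3f\,.\label{S2}
\end{align}

\paragraph{An energy inequality.}
Choose $1/2<\nu<\nu_1<\min(3-c/2,\,3+2c)$. If $c>-1/2$, we can and do require also $\nu>-3c$. The number $\eta=6-c-2\nu_1$ satisfies $\eta>\max(0,-5c)$. Put $\Lambda=1/(5|c|)$ for $c\neq0$ and $\Lambda=1/\eta$ for $c=0$, and define
\begin{equation}
E=\frac12\big(\dot b^2+z^2b^2\big)+(1+\nu_1)\,b\dot b+\frac\Lambda2\Big(\frac{\dot f^2}{\gamma}+wf^2\Big).
\end{equation}
For large $z$, $E$ is bounded above and below by positive multiples of $\dot b^2+z^2b^2+\dot f^2/\gamma+wf^2$. From (\ref{S1}) and (\ref{S2}),
\begin{equation}
\dot E=-\nu_1\big(\dot b^2+z^2b^2\big)-\Big[\eta\,\dot b^2-(1-5c\Lambda)\,\dot b\dot f+\Lambda\big(1+\tfrac3\gamma\big)\dot f^2\Big]+\Lambda wf^2+\mathcal E\,,
\end{equation}
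where $\mathcal E$ is a linear combination of $b^2$, $b\dot b$, $b\dot f$, $fb$, $f\dot b$ and $f\dot f$ with constant coefficients.

The square bracket is positive definite, uniformly in $\gamma$, because $(1-5c\Lambda)^2<4\Lambda\eta$. For any $\delta'>0$ and large enough $z$, we also have $|\mathcal E|\leq\delta'(\dot b^2+z^2b^2+\dot f^2)+Cf^2$. Hence there are positive constants $z_0$, $\delta$ and $C_0$ such that
\begin{equation}
\dot E\leq-2\nu E-\delta\,\dot f^2+C_0(1+w)f^2\,,\qquad z\geq z_0\,.
\label{Eineq}
\end{equation}

\paragraph{The region $w\leq L$.}
Fix $L\geq1$ and let $z_L=\sqrt{L\gamma/s}$. Constants may now depend on $L$. For $z_0\leq z\leq z_L$, the definition (\ref{u}) gives
\begin{equation}
|f-u|+|b|\leq C\sqrt E/z\,.
\label{fu}
\end{equation}
Equations (\ref{ueq}) and (\ref{Eineq}) then imply
\begin{equation}
|\dot u-(3c-w)u|\leq C\sqrt E/z\,,\qquad \dot E\leq\left(-2\nu+C/z^2\right)E+Cu^2\,.
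\label{tri}
\end{equation}
Take any $\sigma$ with $\sigma\geq3c$ and $\sigma>-\nu$, and let $\bar u(z)$ be the maximum of $z^{-\sigma}|u|$ between $z_0$ and $z$. The data at $z_0$ are bounded, by (\ref{lim}). The second inequality in (\ref{tri}) gives $z^{-\sigma}\sqrt E\leq C(1+\bar u)$. The first then gives $\bar u(z)\leq C+C\int_{z_0}^z(1+\bar u)\,d\bar z/\bar z^{2}$. By Gronwall's lemma,
\begin{equation}
|u|+\sqrt E\leq Cz^\sigma\,,\qquad z_0\leq z\leq z_L\,.
\label{II}
\end{equation}

\paragraph{The region $w\geq L$.}
Let $Y=f\dot f/\gamma+(1+3/\gamma)f^2/2$. From (\ref{S1}), with constants independent of $L$,
\begin{equation}
Y=O\big(E/\sqrt w\big)\,,\qquad\dot Y=\dot f^2/\gamma-wf^2+O\big(E/\sqrt w\big)\,.
\end{equation}
Adding $2C_0\dot Y$ to (\ref{Eineq}) cancels its positive term, while $2C_0\dot f^2/\gamma$ is absorbed by $-\delta\dot f^2$. Fix $1/2<\nu'<\nu$. For $L$ large enough, $E+2C_0Y$ is comparable to $E$ and its logarithmic derivative is at most $-2\nu'$. With (\ref{II}), this gives
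\begin{equation}
E\leq Cz_L^{2\sigma}\,(z/z_L)^{-2\nu'}\,,\qquad g^2\leq CE/w\leq Cz_L^{2\sigma}\,(z/z_L)^{-2\nu'-2}\,,\qquad z\geq z_L\,.
\label{III}
\end{equation}

\paragraph{The case $c>-1/2$.}
Take $\sigma=3c$. By (\ref{tri}) and (\ref{II}), $\vartheta(z^{-3c}{\rm e}^{w/2}u)=O(1/z)$. Thus $z^{-3c}{\rm e}^{w/2}u$ changes by $O(1/z_1)$ between any $z_1\geq z_0$ and any later $z\leq z_L$. We let first $\gamma\to\infty$ and then $z_1\to\infty$, and use $u(z_1)\to4(1+c)\Phi(z_1)$ together with (\ref{M}). Since $g-u=O(z^{3c-1})$ and $L$ is arbitrary, this proves (\ref{outer}).

Now fix a large $L$ and put $\zeta=z/\sqrt\gamma$. By (\ref{fu}), (\ref{II}) and (\ref{III}), for $z\geq z_0$ the function $\gamma^{-3c}\zeta^2g^2$ is bounded by $C\zeta^{6c+2}$ when $w\leq L$, and by $C\zeta^{-2\nu'}$ when $w\geq L$. This bound is integrable in $\zeta$. The interval $z<z_0$ contributes only $O(1)=o(\gamma^{3c+3/2})$ to $\int z^2g^2dz$. Dominated convergence therefore gives
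\begin{equation}
\int_0^\infty z^2g^2\,dz\sim8(1+c)^2M^2\,\Gamma\big(3c+\tfrac32\big)\,(\gamma/s)^{3c+3/2}\,,
\end{equation}
which is (\ref{strong}).

\paragraph{The case $-5/4<c<-1/2$.}
Choose $\max(3c+1,-\nu)<\sigma<-1/2$. Since $\sigma-1>3c$, the first inequality in (\ref{tri}) improves (\ref{II}) to $|u|\leq Cz^{\sigma-1}$. By (\ref{fu}), the same bound holds for $f$, $b$ and $g$ on $[z_0,z_L]$. As $z^{2\sigma}$ is integrable at infinity, dominated convergence applies to $\int_0^{z_L}z^2g^2dz$.

It remains to show that the region $z>z_L$ does not contribute. From (\ref{III}), $\int_{z_L}^\infty z^2b^2dz=O(z_L^{2\sigma+1})$. To bound $f$, we define
\begin{equation}
U=\frac{u^2}{w}+\frac{f^2}{\gamma}-\frac{4uf}{\gamma w}\,.
\end{equation}
Using (\ref{ueq}) and $\dot f=\gamma u-(3+\gamma)f-5\gamma cb$, we find
\begin{equation}
\dot U=-\frac{6u^2}{w}-2f^2-10c\,fb+O\left(\frac{|u|\,(|f|+|b|)}{w}\right)+O\left(\frac{f^2+b^2}{\gamma}\right).
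\end{equation}
For $w\geq L$, with $L$ and $\gamma$ large, it follows that $U\geq0$ and $\dot U+3U\leq-f^2+Cb^2$. Multiplying by $z^2$ and integrating, we obtain
\begin{equation}
\int_{z_L}^\infty z^2f^2\,dz\leq z_L^3\,U(z_L)+C\int_{z_L}^\infty z^2b^2\,dz=O\big(z_L^{2\sigma+1}\big)\,.
\end{equation}
This tends to zero as $\gamma\to\infty$, which proves (\ref{plateau}).

\end{document}
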